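\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Merge}{\textnormal{\textsc{Merge}}}

\title{A Polynomial-Time Algorithm for 2-EFX Allocations\\ of Chores among Replicated Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

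\begin{document}
\maketitle

\begin{abstract}
Indivisible chores with additive disutilities always admit an allocation that is envy-free up to any chore (EFX) within a factor of two. The proof uses a fixed point, and the best factor known in polynomial time is $3+\eps$. We close this gap whenever every disutility function in the instance is shared by at least five agents: a $2$-EFX allocation can then be computed in polynomial time. The number of distinct disutility functions may be linear in the number of agents. More generally, for every instance and every integer $\kappa\ge5$, we compute an allocation that is $(3+2/\kappa)$-EFX for all agents and $2$-EFX for every agent whose disutility function occurs at least $\kappa$ times. Factor two in polynomial time for unrestricted instances remains open.

The algorithm has two new components. The first is a market in which a chore pays a concave function of its price, so that cheap chores pay more per unit of price than expensive ones. This allows a group of five agents to absorb the entire error of rounding an equilibrium. The second is a merging step, performed by two identical agents, that handles more expensive chores than chore swaps can accommodate at factor two.
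\end{abstract}

\section{Introduction}\label{sec:intro}

Dividing unpleasant tasks among people who disagree about how burdensome they are is a basic problem of fair division. We consider \emph{indivisible chores} and agents with \emph{additive disutilities}. Envy cannot always be avoided in this setting, and one of its strongest relaxations is \emph{envy-freeness up to any chore} (EFX). For $\lambda\ge1$, an allocation $X$ is $\lambda$-EFX if $d_i(X_i\setminus\{j\})\le\lambda\, d_i(X_h)$ for all agents $i,h$ and all $j\in X_i$. Exact EFX is the case $\lambda=1$. It can be unattainable \citep{HT26}, so one asks how small a factor can be guaranteed, and how small a factor can be found efficiently.

\citet{ZW24} computed $O(n^2)$-EFX allocations for $n$ agents. \citet{GMQ25} proved that factor four is always attainable, and \citet{GM26} reduced this to two. \citet{Mur26} and \citet{QFLLC26} independently gave polynomial-time algorithms with factor $3+\eps$, and \citet{Mur26} asks whether $2+\eps$ is possible. The existence proof offers little help. It starts from the price-supported allocation of \citet{Mah26}, which is envy-free up to one chore (EF1) and fractionally Pareto-optimal (fPO). Finding an EF1 and fPO allocation is PPAD-complete \citep{Sha26}.

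We answer the question, with factor exactly two, when agents come in small groups with common preferences. The \emph{multiplicity} of an agent is the number of agents, including herself, who have her disutility function.

\begin{theorem}\label{thm:main}
If disutilities are positive and additive and every agent has multiplicity at least five, then a $2$-EFX allocation can be computed in time polynomial in the input length.
\end{theorem}

The theorem allows $n/5$ different disutility functions, any number of chores, and arbitrary disutility values. Exact EFX can fail in this class: the counterexamples of \citet{HT26} have two types of agents, with multiplicities $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. \Cref{thm:main} is the case $\kappa=5$ of the following statement, which applies to every instance.

\begin{theorem}\label{thm:general}
Given an instance with positive additive disutilities and an integer $\kappa\ge5$, one can compute, in time polynomial in the input length and $\kappa$, an allocation in which
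\begin{enumerate}[label=(\roman*)]
\item every agent of multiplicity at least $\kappa$ is $2$-EFX, and
\item every other agent is $(3+2/\kappa)$-EFX.
\end{enumerate}
\end{theorem}

Both guarantees hold against all bundles, including those of agents of other types. Taking $\kappa\ge2/\eps$ recovers the $(3+\eps)$-EFX guarantee and strengthens it for all sufficiently common types. We do not resolve the question of \citet{Mur26} in full, since we obtain no factor below three for agents of multiplicity at most four.

\paragraph{A Market with Concave Payouts.}
The known algorithms round an \emph{earning-restricted} (ER) equilibrium \citep{GMQ25}, in which a chore pays its price up to a cap. Scale prices so that the cap is one and each agent earns two. If $k$ identical agents are treated as a single participant, rounding leaves them with a total payout between $2k-1$ and $2k+1$. The lower bound cannot be reduced when prices are just below one, since each agent then needs two chores to reach price one. The upper bound is harmful when prices are small, since it permits loads of $2+1/k$.

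These two difficulties occur at different prices. We therefore add a bonus to the payout of a chore, which vanishes at price one and is proportionally largest for cheap chores. A group that performs cheap chores now meets its earning requirement with less work. For $k\ge5$, the bonus can be large enough to cancel the upward rounding error and still small enough that every member reaches price one after a downward error. The min-cost flow iteration of \citet{Mur26} extends to such payouts, and we give a short proof of its convergence.

\paragraph{Merging Expensive Chores.}
Chores of price at least one may be arbitrarily costly, so they are reassigned using the actual disutilities. An agent without other work can take her two cheapest bundles and remain within factor two. This accommodates two expensive chores per agent, but rounding can produce more. We show that two identical agents can always accommodate five. Either one of them takes three single chores, or one of their merges takes a bundle that already has an owner, who is then free to take something else.

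\subsection{Related Work}

\paragraph{\normalfont\textit{EFX on restricted instances.}}
Exact EFX allocations can be computed when there are at most $2n$ chores \citep{KMS23}. Polynomial-time algorithms with factor at most two are known for three agents \citep{AADM24} and for bivalued disutilities \citep{LWZ25}. For a constant number of agents, factor two follows from \citet{Mah26} and \citet{GM26}. \citet{GMQ24} compute EF1 and Pareto-optimal allocations for three types of agents. Our assumption bounds the size of each type from below and leaves the number of types unbounded.

\paragraph{\normalfont\textit{Techniques.}}
Our equilibrium algorithm and its exact implementation follow \citet{Mur26}. We round with the sorted slots of \citet{ST93}, which \citet{QFLLC26} applied to this problem. The basic merge in \cref{sec:merge} is a form of the chore swap of \citet{GMQ25} and \citet{GM26}; \citet{QFLLC26} allow two swap chores per agent. The payout function plays the role of a weighting function in the analysis of bin packing \citep{JDUGG74}.

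\paragraph{Organization of the Paper.}
\Cref{sec:prelim} defines the market, and \cref{sec:market} computes an approximate equilibrium. \Cref{sec:round} rounds it and divides the cheap chores within each group. \Cref{sec:merge} assigns the expensive chores and proves \cref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Instances and fairness.}
There are $n$ agents and a set $M$ of $m$ chores. Agent $i$ has a rational disutility $d_{ij}>0$ for chore $j$, and $d_i(S)=\sum_{j\in S}d_{ij}$. An allocation $X$ partitions $M$ among the agents. Agent $i$ is $\lambda$-EFX if $d_i(X_i\setminus\{j\})\le\lambda\,d_i(X_h)$ for every $j\in X_i$ and every agent $h$. This is unaffected by scaling $d_i$. An agent with at most one chore is always EFX, so we assume $m>n$.

\paragraph{Groups.}
Fix an integer $\kappa\ge5$. For every disutility function of multiplicity at least $\kappa$, the agents having it form a \emph{large group}. Each remaining agent forms a \emph{singleton group}. Let $\cG$ be the set of groups. Group $g$ has $k_g$ members and disutility function $d_g$, scaled so that $\min_j d_{gj}=1$. Write $D=\max_{g,j}d_{gj}$.

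\paragraph{Payouts and earnings.}
Set
\[
 c=\frac{24}{23(\kappa-2)},\qquad \delta=\frac c{20}.
\]
Since $\kappa\ge5$, these constants satisfy
\begin{equation}\label{eq:constants}
 c\le\frac8{23},\qquad (\kappa-2)c>1+2\delta,\qquad c+2\delta\le\frac2\kappa .
\end{equation}
A chore of price $s$ pays
\begin{equation}\label{eq:payout}
 q(s)=\begin{cases}
 s+c\cdot\min\{s,\ 1/3,\ 1-s\}&\text{if }0\le s\le1,\\
 1&\text{if }s\ge1.
 \end{cases}
\end{equation}
For $s\le1$, we call $q(s)-s$ the \emph{bonus}. The function $q$ is continuous, nondecreasing and concave, with successive slopes $1+c$, $1$, $1-c$ and $0$. Setting $c=0$ would give the payouts of an ER market. The earning requirement of group $g$ is
\[
 e_g=\begin{cases}
 2k_g+\delta&\text{if $g$ is large},\\
 2+c+\delta&\text{if $g$ is a singleton},
 \end{cases}
 \qquad\text{and}\qquad E=\sum_{g\in\cG}e_g .
\]

\paragraph{Prices and equilibria.}
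Positive weights $w=(w_g)_{g\in\cG}$ define prices $p_j(w)=\min_g w_gd_{gj}$. Chore $j$ is \emph{minimum pain-per-buck} (MPB) for group $g$ if $g$ attains this minimum. Given prices $p$, write $p(S)=\sum_{j\in S}p_j$ and $q(S)=\sum_{j\in S}q(p_j)$.

\begin{definition}[Approximate equilibrium]\label{def:eq}
An approximate equilibrium consists of positive weights $w$, their prices $p$, and fractions $x_{gj}\ge0$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_g x_{gj}=1$ for every chore $j$;
\item $x_{gj}>0$ only if $j$ is MPB for $g$;
\item $\bigl|\sum_j x_{gj}q(p_j)-e_g\bigr|\le\delta$ for every group $g$.
\end{enumerate}
\end{definition}

The MPB condition is exact. This is what allows a factor of exactly two.

\section{An Equilibrium with Concave Payouts}\label{sec:market}

\begin{theorem}\label{thm:eq}
If $m>E$, an approximate equilibrium can be computed in time polynomial in the input length and $\kappa$.
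\end{theorem}

We need the following subroutine. It is given by \citet[Appendix~A]{Mur26} for unit earning requirements, and we include the argument for general ones.

\begin{lemma}[Exact MPB flows]\label{lem:flow}
Let $q_1,\dots,q_m$ be positive rationals with sum $E$. In polynomial time, one can compute a flow $f\ge0$ with $\sum_g f_{gj}=q_j$ and $\sum_j f_{gj}=e_g$, and positive rational weights under which $f_{gj}>0$ only if $j$ is MPB for $g$. The encoding length of the weights is polynomial in that of the disutilities alone.
\end{lemma}

\begin{proof}
Consider the transportation problem with these marginals and costs $\ln d_{gj}$. Let $v=|\cG|+m$, and let $2^B$ bound all numerators and denominators of the disutilities. A simple residual cycle costs the logarithm of a ratio of two positive integers, each at most $2^{vB}$. If this cost is negative, it is at most $-2^{-vB}$. It therefore stays negative when the logarithms are replaced by rationals with error less than $2^{-vB}/v$. Hence an optimal flow $f$ for these rational costs has no negative residual cycle under the true costs.

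The weights must satisfy $w_g\le w_h\,d_{hj}/d_{gj}$ for all $h$ whenever $f_{gj}>0$. A cycle of these constraints whose ratios multiply to less than one would give a negative closed walk in the residual graph. Thus the Bellman--Ford algorithm, started with all weights equal to one and run with products in place of sums, finds a solution. Every resulting weight is a product of fewer than $|\cG|$ ratios of disutilities.
\end{proof}

Call $w$ \emph{normalized} if $\sum_jq(p_j(w))=E$. The function $\tau\mapsto\sum_jq(\tau p_j(w))$ is continuous and piecewise linear, has at most $3m$ breakpoints, and rises from $0$ to $m>E$. We can therefore normalize any rational $w$ by a common rational factor in polynomial time.

\begin{algorithm}[ht]
\caption{Approximate equilibrium with concave payouts}\label{alg:eq}
\begin{algorithmic}[1]
\State Let $w$ be the normalized vector with all entries equal
\Loop
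\State $q_j\gets q(p_j(w))$ for every chore $j$
\State Compute a flow $f$ and weights $w'$ by \cref{lem:flow}, and normalize $w'$
\State $q'_j\gets q(p_j(w'))$ for every chore $j$
\If{$\sum_j|q'_j-q_j|\le\delta$}
\State \Return $w'$ and the fractions $x_{gj}=f_{gj}/q_j$
\EndIf
\State $w\gets w'$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[\bf Proof of \cref{thm:eq}]
The output of \cref{alg:eq} satisfies conditions (i) and (ii) of \cref{def:eq} by \cref{lem:fl\string ow}. Group $g$ earns $e_g+\sum_jx_{gj}(q'_j-q_j)$, so the stopping test gives (iii). By \cref{lem:flow}, encoding lengths do not accumulate over the iterations. It remains to bound their number. Define
\[
 \Psi(y)=\int_{-\infty}^{y}q(e^t)\,dt,\qquad
 V(w)=\sum_j\Psi(\ln p_j(w))-\sum_ge_g\ln w_g .
\]

\emph{Progress.} Concavity and $q(0)=0$ give $s\,q'(s)\le q(s)\le1$ wherever $q$ is differentiable. Thus $\Psi'(y)=q(e^y)$ is nondecreasing and $1$-Lipschitz, and so
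\begin{equation}\label{eq:smooth}
 \Psi(y')-\Psi(y)\ge\Psi'(y)(y'-y)+\tfrac12\bigl(\Psi'(y')-\Psi'(y)\bigr)^2 .
\end{equation}
For any positive weights $u$, summing $\ln p_j(u)\le\ln u_g+\ln d_{gj}$ against the flow $f$ gives
\[
 \sum_jq_j\ln p_j(u)-\sum_ge_g\ln u_g\le\sum_{g,j}f_{gj}\ln d_{gj}.
\]
Equality holds for $u=w'$, because $f$ is MPB under $w'$. The left side is therefore at least as large at $w'$ as at $w$. Together with \eqref{eq:smooth}, this yields
\[
 V(w')-V(w)\ge\frac12\sum_j(q'_j-q_j)^2 .
\]
By the Cauchy--Schwarz inequality, each iteration that does not stop raises $V$ by at least $\delta^2/(2m)$.

\emph{Range.} Let $w$ be normalized and put $\omega=\min_gw_g$, so that $\omega\le p_j\le D\omega$ for all $j$. Since $E<m$, some price is below one, and hence $\omega<1$. Since $E\ge1$ and $q(s)\le2s$, we have $\omega\ge1/(2mD)$. Consequently $0\le\Psi(\ln p_j)\le2+\ln D$, and
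\[
 V(w)\le m(2+\ln D)+m\ln(2mD).
\]
Initially all weights equal $\omega<1$, so $V\ge0$. The number of iterations is $O(m^2\kappa^2\ln(2mD))$.
\end{proof}

\section{Rounding and Dividing within Groups}\label{sec:round}

Fix an approximate equilibrium and replace each $d_g$ by $w_gd_g$. From now on,
\begin{equation}\label{eq:mpb}
 d_{gj}\ge p_j\ \text{ for all }g,j,\qquad d_{gj}=p_j\ \text{ if $j$ is MPB for $g$}.
\end{equation}
A chore is \emph{high} if its price is at least one, and \emph{low} otherwise.

\subsection{Rounding the Equilibrium}

\begin{lemma}[Sorted-slot rounding, \citealp{ST93}]\label{lem:round}
In polynomial time, one can partition $M$ into sets $Y_g$ of MPB chores of the respective groups such that
\[
 q(Y_g)\ge e_g-\delta-1,\qquad q(Y_g)-\max_{j\in Y_g}q(p_j)\le e_g+\delta .
\]
\end{lemma}

\begin{proof}
For each group, pour its fractions $x_{gj}$ into slots of unit capacity, in nonincreasing order of price. This is a fractional matching that saturates all chores and all slots except possibly the last slot of each group. By integrality of the bipartite matching polytope, its support contains an integral matching that saturates the same chores and slots. Let $Y_g$ consist of the chores matched to slots of $g$.

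Let $z_t$ be the total fractional payout in slot $t$ of group $g$. A chore matched to slot $t$ pays at least $z_{t+1}$, and at most $z_{t-1}$ if $t\ge2$. Thus $q(Y_g)\ge\sum_tz_t-z_1$, and the chores outside the first slot pay at most $\sum_tz_t$. Finally, $z_1\le1$ and $|\sum_tz_t-e_g|\le\delta$.
\end{proof}

Let $b_g$ be the number of high chores in $Y_g$, and let $S_g$ be its set of low chores. Then $q(Y_g)=b_g+q(S_g)$. In the next three subsections we fix a large group and omit the subscript $g$. Its set $Y$ satisfies
\begin{equation}\label{eq:large}
 q(Y)\ge2k-1,\qquad q(Y)-\max_{j\in Y}q(p_j)\le2k+2\delta .
\end{equation}

\begin{example}[The two extremes]
Suppose all chores of the group have price slightly below one. Their bonuses are almost zero, and the first bound in \eqref{eq:large} forces at least $2k$ chores, two for each member. Suppose instead that the group has only tiny chores, together with one chore of price almost one gained in rounding. The total price is then at most about $2k/(1+c)+1$, which is less than $2k$. Without the bonus, it could be about $2k+1$.
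\end{example}

\subsection{Every Member Can Reach Price One}

\begin{lemma}[Covering]\label{lem:cover}
If $b<k$, one can find $k-b$ disjoint subsets of $S$, each of price at least one, in polynomial time.
\end{lemma}

\begin{proof}
Give each chore of $Y$ the size $\min\{p_j,1\}$. Distribute the chores among $k$ bundles in nonincreasing order of size, always adding to a bundle of least total size \citep{Gra69}. Let $A$ be a smallest final bundle and $\mu$ its size. It suffices to show $\mu\ge1$, because at least $k-b$ bundles contain no high chore.

Let $\rho(s)=9/(5+4s)$, which decreases from $9/5$ to $1$ on $[0,1]$. We have
\begin{equation}\label{eq:envelope}
 q(s)\le s\rho(s)\qquad(0\le s\le1).
\end{equation}
Indeed, $c\le8/23$ gives this inequality at $s=0,\frac13,\frac23,1$. Between these points $q$ is linear and $s\rho(s)$ is concave.

Suppose $\mu<1$, and put $\gamma=k/(k-1)\le5/4$. We claim that every bundle $B\ne A$ satisfies
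\begin{equation}\label{eq:pair}
 q(B)+\frac{q(A)}{k-1}<1+\gamma .
\end{equation}
If $B$ is empty, then so is $A$, and the claim holds. Otherwise, let $z$ be the size of the last chore added to $B$, and let $\alpha\le\mu$ be the size of $A$ at that moment. The size of $B$ is at most $\alpha+z$. All chores placed up to that moment have size at least $z$, so \eqref{eq:envelope} gives
\[
 q(B)\le\rho(z)(\alpha+z),\qquad q(A)\le\rho(z)\alpha+\rho(0)(\mu-\alpha).
\]
Since $\rho(0)\le k\rho(z)$, it follows that
\[
 q(B)+\frac{q(A)}{k-1}\le\rho(z)(z+\gamma\mu)<\rho(z)(z+\gamma)
 =\frac94\cdot\frac{z+\gamma}{z+5/4}.
\]
The last expression is nondecreasing in $z$, because $\gamma\le5/4$, and it equals $1+\gamma$ at $z=1$. This proves \eqref{eq:pair}. Summing over the $k-1$ choices of $B$ gives $q(Y)<2k-1$, contrary to \eqref{eq:large}.
\end{proof}

\subsection{Packing the Low Chores}

Call a set $P$ of low chores \emph{admissible} if $p(P\setminus\{j\})\le2$ for every $j\in P$. Subsets of admissible sets are admissible, as are all sets of price at most two.

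Given a set $T$ of low chores and an integer $t\ge1$, the \emph{greedy packing} lists $T$ in nonincreasing order of price and removes sets $P_1,\dots,P_t$ in turn. Each is the shortest prefix of the remaining list with price greater than two, or the whole remaining list if there is no such prefix. All these sets are admissible, since the last chore of each is its cheapest. Let $R$ be the set left over.

\begin{lemma}[Packing]\label{lem:pack}
If $R\ne\emptyset$, then $q(T)\ge2t+p(R)+(t-1)c$. If $p(R)>1$, then
\[
 q(T)\ge2t+p(R)+tc .
\]
\end{lemma}

\begin{proof}
Suppose $R\ne\emptyset$. Then each $P_i$ has price greater than two, and so contains at least three chores. If all its prices are at least $2/3$, then $q(P_i)\ge3q(2/3)=2+c$. If all are at most $2/3$, every bonus is at least $c/2$ times the corresponding price, and again $q(P_i)\ge2+c$. As the list is sorted, at most one set $P$ falls under neither description. We still have $q(P)\ge2$ and $q(R)\ge p(R)$. This proves the first claim, and also the second if there is no such $P$.

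Now suppose that $P$ exists and $p(R)>1$. We must show $q(P)+q(R)\ge2+p(R)+c$. Let $z<2/3$ be the least price in $P$. All prices in $R$ are at most $z$.

If $z\le1/3$, the bonuses in $R$ sum to $c\,p(R)>c$, and we are done. If $z>1/3$, a chore of price $s\le z$ has bonus $c\min\{s,1/3\}\ge cs/(3z)$. The bonuses in $R$ and the bonus of the cheapest chore of $P$ then sum to at least
\[
 \frac{c}{3z}+\frac c3 .
\]
This is at least $c$ when $z\le1/2$.

When $1/2<z<2/3$, it is at least $5c/6$, and we need a further $c/6$. Let $y\ge z$ be the price of the second cheapest chore of $P$. If $y\le5/6$, that chore has bonus at least $c/6$. If $y>5/6$, then $p(P)\ge2y+z>2+1/6$, so the price of $P$ supplies the difference.
\end{proof}

By \eqref{eq:constants}, we obtain the following consequence:
\begin{equation}\label{eq:gain}
 t\ge\kappa-2\ \text{ and }\ p(R)>1\quad\Longrightarrow\quad q(T)>2t+p(R)+1+2\delta .
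\end{equation}
The additional unit in \eqref{eq:gain} pays for a chore gained in rounding.

\subsection{Combining the Two Bounds}

\begin{definition}[Plan]\label{def:plan}
A \emph{plan} for a large group partitions $S$ into $a$ admissible \emph{base bundles}, each of price at least one, and a possibly empty \emph{residual} $R$ with $p(R)\le1$. Let $\chi=1$ if $R\ne\emptyset$ and $\chi=0$ otherwise. The \emph{overflow} of the plan is
\[
 \sigma=\max\{0,\ b+2a+\chi-2k\}.
\]
The plan is \emph{feasible} if $a+b\ge k$ and $2\sigma\le k-a$.
\end{definition}

The first condition supplies enough bundles. The second supplies two members without base bundles for each unit of overflow.

\begin{lemma}\label{lem:plan}
A feasible plan for every large group can be computed in polynomial time.
\end{lemma}

\begin{proof}
We first divide $S$ into admissible sets and a residual, and then raise the prices of the sets.

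\paragraph{Step 1: Packing.}
We find $t\ge k-b$ admissible sets, possibly empty, and a residual of price at most one, such that
\begin{equation}\label{eq:step1}
 2\max\{0,\ b+2t+\chi-2k\}\le k-t .
\end{equation}
Put $h=2k+1-b$. If $b\ge1$, then \eqref{eq:large} gives $q(S)\le h+2\delta$. In particular, $h\ge0$.
\begin{itemize}
\item $b=0$. Set aside a chore of highest price. The rest pay at most $2k+2\delta$. By \eqref{eq:gain}, their greedy packing into $k-1$ sets leaves price at most one. The leftover and the chore set aside form a $k$th set, of price at most two. Here $t=k$ and $\chi=0$.
\item $b=1$. Now $q(S)\le2k+2\delta$. By \eqref{eq:gain}, the greedy packing with $t=k-1$ leaves price at most one.
\item $b=2$. Now $q(S)\le2k-1+2\delta$. By \eqref{eq:gain}, the greedy packing into $k-2$ sets leaves price at most two. The leftover becomes one more set, so $t=k-1$ and $\chi=0$.
\item $b=3$. Now $q(S)\le2k-2+2\delta$. By \eqref{eq:gain}, the greedy packing with $t=k-2$ leaves price at most one.
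\end{itemize}
In these four cases, $b+2t+\chi\le2k$ and $t\le k$. Two cases remain.
\begin{itemize}
\item $b\ge4$ and $h\ge3$. Use the greedy packing with $t=\lfloor h/2\rfloor\le k-2$, and recall that $c>2\delta$. If $h$ is odd, then $t\ge1$, and the second claim of \cref{lem:pack} gives $p(R)\le1$. If $h$ is even, then $t\ge2$, and the first claim gives $R=\emptyset$. Either way, $b+2t+\chi\le2k+1$.
\item $h\le2$. Here $p(S)\le q(S)\le h+2\delta$. If $h=2$, use the greedy packing with $t=1$, which leaves price at most $2\delta$. If $h=1$, let $S$ be the only set. If $h=0$, let $S$ be the residual and take $t=0$. In each case, $b+2t+\chi\le2k+2$ and $t\le1\le k-4$.
\end{itemize}
Thus \eqref{eq:step1} and $t\ge k-b$ hold in all cases.

\paragraph{Step 2: Covering.}
Denote the sets by $P_1,\dots,P_t$. If $b<k$, let $C_1,\dots,C_{k-b}$ be the sets from \cref{lem:cover}. While $p(P_i)<1$ for some $i\le k-b$, move a chore of $C_i\setminus P_i$ into $P_i$ from wherever it lies. Such a chore exists because $p(C_i)\ge1$. The enlarged set has price below two, and every other set, including the residual, can only shrink. Hence the sets remain admissible. Since the $C_i$ are disjoint, each chore moves at most once. When this process ends, at least $k-b$ sets have price at least one.

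\paragraph{Step 3: Removing the light sets.}
Discard all empty sets. While two of the sets have price below one, replace them by their union, which is admissible. If one set $L$ of price below one remains, combine it with the residual. The union has price below two. It becomes a base bundle, leaving the residual empty, if its price is at least one. Otherwise it becomes the new residual. All remaining sets are base bundles.

We finish with $k-b\le a\le t$. Steps 2 and 3 do not increase twice the number of sets plus $\chi$, so \eqref{eq:step1} gives $2\sigma\le k-t\le k-a$.
\end{proof}

\subsection{Singleton Groups}

For a singleton group, \cref{lem:round}, the inequality $q(s)\ge s$ on $[0,1]$, and \eqref{eq:constants} give
\begin{equation}\label{eq:single}
 b_g+p(S_g)\le q(Y_g)\le3+c+2\delta\le3+\frac2\kappa .
\end{equation}
If $b_g=0$, then $(1+c)\,p(S_g)\ge q(Y_g)\ge1+c$, so $p(S_g)\ge1$. In that case we make $S_g$ a base bundle and set $a_g=1$. If $b_g\ge1$, we make $S_g$ the residual and set $a_g=0$.

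\section{Computing the Allocation}\label{sec:merge}

Let $\lambda_i=2$ for a member $i$ of a large group, and $\lambda_i=3+2/\kappa$ for every other agent. Base bundles and residuals consist of MPB chores of their groups. High chores will be pooled, and we use only their numbers $b_g$ and the first inequality of \eqref{eq:mpb}.

\subsection{Configurations and Merges}

\begin{definition}[Configuration]\label{def:config}
A \emph{configuration} is a family $\cB$ of disjoint bundles, each of price at least one. Every bundle is either \emph{loose}, meaning that it is a single chore with no owner, or \emph{owned} by an agent. No agent owns two bundles, and if agent $i$ owns $B$, then
\begin{equation}\label{eq:owner}
 d_i(B\setminus\{j\})\le\lambda_i\,d_i(B')\qquad\text{for all }j\in B\text{ and }B'\in\cB\setminus\{B\}.
\end{equation}
An agent who owns no bundle is \emph{free}. The \emph{weight} $\Phi$ of the configuration is the number of loose bundles plus twice the number of owned bundles.
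\end{definition}

In the initial configuration, every high chore is loose, and the base bundles of each group are owned by distinct members of that group. Every bundle costs every agent at least one, by \eqref{eq:mpb}. Admissibility and \eqref{eq:single} therefore imply \eqref{eq:owner}. Initially,
\begin{equation}\label{eq:initial}
 |\cB|=\sum_g(b_g+a_g),\qquad \Phi=\sum_g(b_g+2a_g),
\end{equation}
and only the residuals lie outside the configuration.

Let $i$ be a free agent, and let $R$ be either empty or the unused residual of her group. For an integer $r\ge1$, the operation $\Merge(i,R,r)$ replaces $r$ bundles of least disutility to $i$ by their union with $R$. Agent $i$ owns the new bundle, and any previous owners of the $r$ bundles become free.

\begin{lemma}\label{lem:merge}
If $p(R)+r\le\lambda_i$, then $\Merge(i,R,r)$ produces a configuration. It reduces $|\cB|$ by $r-1$. It changes $\Phi$ by $2-r-o$, where $o$ is the number of owned bundles among those merged.
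\end{lemma}

\begin{proof}
Let $B'$ be a bundle that is not merged. Each merged bundle costs $i$ at most $d_i(B')$, and $d_i(R)=p(R)\le p(R)\,d_i(B')$. So the new bundle costs her at most $\lambda_i\,d_i(B')$. Every other remaining owner keeps her bundle, and she already satisfied \eqref{eq:owner} against a subset of the new bundle. The two counts are immediate.
\end{proof}

In particular, any free agent can merge her two cheapest bundles without increasing $\Phi$.

\subsection{A Step for Two Identical Agents}

A merge of two loose chores leaves $\Phi$ unchanged. To remove overflow, we need an operation that is guaranteed to reduce it.

\begin{lemma}[Double step]\label{lem:double}
Let $i$ and $i'$ be two free members of a large group, and suppose $|\cB|\ge5$. Let $R$ be empty or the unused residual of this group, and let $\chi\in\{0,1\}$ indicate whether $R$ is nonempty. In polynomial time, one can obtain a configuration that includes $R$, such that $\Phi$ changes by at most $\chi-1$ and $|\cB|$ decreases by at most $3-\chi$. No free agent other than $i$ and $i'$ becomes an owner.
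\end{lemma}

\begin{proof}
All comparisons use the common disutility function $d$ of the two agents. Let $A_0=R$ if $R\ne\emptyset$, and otherwise let $A_0$ be a cheapest bundle. Let $A_1,A_2,A_3$ be the three cheapest bundles other than $A_0$, in nondecreasing order.

An agent \emph{absorbs} $A_0$ by merging it with a cheapest other bundle, its \emph{partner}. This is $\Merge(\cdot,R,1)$ if $R\ne\emptyset$, and $\Merge(\cdot,\emptyset,2)$ otherwise. It reduces $|\cB|$ by $1-\chi$. It changes $\Phi$ by at most $\chi$, and by at most $\chi-1$ if the partner was owned.

\emph{Case 1: $A_1,A_2,A_3$ are all loose.} Agent $i$ becomes the owner of $T=A_1\cup A_2\cup A_3$. This lowers $\Phi$ by one and $|\cB|$ by two. If $R=\emptyset$, then $A_0$ is still a cheapest bundle. Agent $i'$ now absorbs $A_0$, possibly with $T$ as its partner. The argument of \cref{lem:merge} gives \eqref{eq:owner} for $i'$ and for all remaining owners other than $i$.

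Suppose that $i$ still owns $T$. Every other bundle now contains an original bundle different from $A_0,\dots,A_3$, and so costs at least $d(A_3)$. Since $T$ consists of three chores, each costing at most $d(A_3)$, we have $d(T\setminus\{j\})\le2d(A_3)$ for every $j\in T$. Thus \eqref{eq:owner} holds for $i$ as well. Both counts are as required.

\emph{Case 2: one of $A_1,A_2,A_3$ is owned.} Agent $i$ absorbs $A_0$ with partner $A_1$, obtaining an owned bundle $U$. If $A_1$ was owned, we are done. Otherwise, at most one of $U,A_2,A_3$ is loose. All bundles other than these three cost at least $d(A_3)$, so the two cheapest of the three are two cheapest bundles overall. Agent $i'$ merges them. At least one was owned, so this lowers $\Phi$ by at least one. In total, $|\cB|$ decreases by at most $2-\chi$.
\end{proof}

\subsection{The Approximation Guarantee and Running Time}

\begin{algorithm}[ht]
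\caption{From plans to an allocation}\label{alg:finish}
\begin{algorithmic}[1]
\State Form the initial configuration $\cB$
\Statex \textit{Phase 1: Place the residuals and remove the overflow.}
\For{each group $g$}
\If{$g=\{i\}$ is a singleton and $b_g\ge1$}
\State Perform $\Merge(i,S_g,b_g)$
\ElsIf{$g$ is large, $\sigma_g=0$ and $R_g\ne\emptyset$}
\State Perform $\Merge(i,R_g,1)$ for a free member $i$
\ElsIf{$g$ is large and $\sigma_g\ge1$}
\State Perform $\sigma_g$ double steps, including $R_g$ in the first
\EndIf
\EndFor
\Statex \textit{Phase 2: Reduce the number of bundles.}
\While{$|\cB|>n$}
\State Perform $\Merge(i,\emptyset,2)$ for a free agent $i$
\EndWhile
\State Give each owned bundle to its owner, and one loose chore to each free agent
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:finish}
\Cref{alg:finish} runs in polynomial time and returns an allocation in which every agent $i$ is $\lambda_i$-EFX.
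\end{lemma}

\begin{proof}
When group $g$ is processed, its $k_g-a_g$ members without base bundles are still free. These suffice for its operations. A singleton with $b_g\ge1$ has $a_g=0$. A large group with $\sigma_g=0$ and $\chi_g=1$ has $2a_g+1\le2k_g$, and hence $a_g<k_g$. A large group with positive overflow has $k_g-a_g\ge2\sigma_g$, so its double steps can use disjoint pairs of members. The merges satisfy the hypothesis of \cref{lem:merge} by \eqref{eq:single} and the bound $p(R_g)\le1$ for large groups.

We claim that processing $g$ reduces $|\cB|$ by at most $b_g+a_g-k_g$, and changes $\Phi$ by at most $2k_g-b_g-2a_g$.
\begin{itemize}
\item For a singleton with $b_g=0$, both quantities are zero and nothing is done. For a singleton with $b_g\ge1$, the claim is \cref{lem:merge} with $r=b_g$.
\item For a large group with $\sigma_g=0$, the number of bundles is unchanged, and $b_g+a_g\ge k_g$. The weight changes by at most $\chi_g\le2k_g-b_g-2a_g$.
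\item For a large group with $\sigma_g\ge1$, the weight changes by at most $\chi_g-\sigma_g=2k_g-b_g-2a_g$. The number of bundles decreases by at most
\[
 3\sigma_g-\chi_g\le(k_g-a_g)+\sigma_g-\chi_g=b_g+a_g-k_g .
\]
\end{itemize}
By \eqref{eq:initial}, the initial number of bundles is $n$ plus the sum of these permitted decreases. Hence $|\cB|\ge n$ throughout Phase 1, and the bundles needed by each operation are present. Specifically, $n\ge5$ if there is a large group, and at least $n+b_g-1\ge b_g$ bundles exist when a singleton performs its merge. At the end of Phase 1, the configuration contains every chore, and $\Phi\le2n$.

The number of owned bundles is $\Phi-|\cB|$. While $|\cB|>n$, this is less than $n$, so a free agent exists. Her merge reduces $|\cB|$ by one and does not increase $\Phi$. Phase 2 therefore ends with exactly $n$ bundles, after at most $m$ merges. There are then as many loose chores as free agents. Owners are $\lambda_i$-EFX by \eqref{eq:owner}, and every other agent receives a single chore.
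\end{proof}

\begin{proof}[\bf Proof of \cref{thm:general}]
If $m>E$, compute an approximate equilibrium by \cref{thm:eq} and round it by \cref{lem:round}. Compute the plans by \cref{lem:plan}, and apply \cref{lem:finish}.

If $n<m\le E$, no equilibrium is needed. Give every chore price one, so that $d_{gj}\ge p_j$ and all chores are high. Choose integers $b_g$ with $k_g\le b_g\le\lceil e_g\rceil$ and $\sum_gb_g=m$, and use no base bundles and empty residuals. A large group has $b_g\le2k_g+1$, so its overflow is at most one and its plan is feasible. A singleton has $1\le b_g\le3$. These are the only properties used in the proof of \cref{lem:finish}, which therefore applies again.
\end{proof}

\begin{remark}[Approximately equal preferences]
Suppose we are given a partition of the agents into groups of size at least five, and a function $d_g$ for each group, such that $d_{gj}\le d_{ij}\le\alpha\,d_{gj}$ for all members $i$ and chores $j$ after scaling. Applying \cref{thm:main} to the functions $d_g$ gives a $2\alpha$-EFX allocation for the true disutilities. This is better than factor three whenever $\alpha<3/2$.
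\end{remark}

\section{Conclusions}\label{sec:conclusion}

When each disutility function is shared by at least five agents, the best known existence guarantee for EFX allocations of chores can be met in polynomial time. Concave payouts let a small group absorb the rounding error, and the double step removes any surplus of expensive chores.

The main open problem is to remove the multiplicity assumption. Our analysis does not extend to a lone agent who shares chores of price close to one. She must reach price one after losing such a chore, so her other chores must already have price one. The same earnings allow her to hold two such chores after rounding, for a total price close to three. It is also natural to ask whether multiplicity two suffices, and whether a factor below two is attainable when all multiplicities are large.

\end{document}
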